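\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage[margin=1in]{geometry}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\emb}{\Phi}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\defn}{\textbf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\newtheorem*{TotalCor}{Corollary \ref{cor:total}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[Lazy tournaments, rightmost leaves, and multidegrees]
{Lazy tournaments, rightmost leaves, and the multidegrees of $\Mbar_{0,n}$}
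\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gillespie, Griffin, and Levinson that
lazy tournaments count the multidegrees of the iterated Kapranov embedding of
$\Mbar_{0,n+3}$. When a tree is drawn with smaller minima to the left, every
match of its tournament is won by the rightmost leaf beneath it. Deleting the
largest leaf then gives the same recursion as integrating out the last marked
point. The asymmetric string equation, on which the original proof rests, is
not needed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a simpler proof of the tournament formula for the
multidegrees of the \emph{iterated Kapranov embedding}
\[
\emb_n:\Mbar_{0,n+3}\hookrightarrow \PP^1\times\PP^2\times\cdots\times\PP^n
\]
of the moduli space of stable rational curves \cite{Ka,KeT}.

Prior work of Cavalieri, Gillespie, and Monin \cite{CGM} computed these
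multidegrees by a recursion, the \emph{asymmetric string equation}, which
forgets the last marked point whose exponent is zero. Gillespie, Griffin, and
Levinson \cite{GGL} then introduced lazy tournaments and showed that they obey
this recursion. Their argument uses five lemmas on the course of a tournament,
followed by a bijection with two cases, each with its own relabeling of the
leaves. The recursion itself takes five further lemmas in \cite[Section 4]{CGM}.
Other formulas in terms of trees have since been found: the slide trees of
\cite{GGL2}, and a rule for general Kapranov degrees \cite{BELL}. Reimer-Berg
\cite{RB} matched slide trees with tournaments, again through the asymmetric
string equation.

Here we always forget the point $n$, whatever its exponent. The result is a
different recursion, all of whose terms have the same form and in which the
remaining points keep their labels. It follows from one lemma on the geometric
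side and one on the combinatorial side. We prove both, and we use no result of
\cite{CGM} or \cite{GGL}.

\subsection{Lazy tournaments and multidegrees}

We name the marked points $a<b<0<1<\cdots<n$; our $0$ is called $c$ in
\cite{GGL}. Let $H_i$ be the hyperplane class of the factor $\PP^i$. For
nonnegative integers $\bk=(k_1,\ldots,k_n)$ with sum $n$, the corresponding
\defn{multidegree} is
\[
\deg_{\bk}(\emb_n)=\int_{\Mbar_{0,n+3}}\emb_n^*\big(H_1^{k_1}\cdots H_n^{k_n}\big).
\]
Let $\cT_n$ be the set of trivalent trees with leaves $a,b,0,1,\ldots,n$ in which
$a$ and $b$ have a common neighbor.

\begin{definition}[\cite{GGL}]\label{def:lazy}
The \defn{lazy tournament} of $T\in\cT_n$ begins with each leaf edge carrying the
label of its leaf and all other edges unlabeled. As long as an unlabeled edge
remains, a round is played as follows.
\begin{enumerate}
\item \textbf{Choose the match.} Two edges with labels $i<j$ are \emph{eligible}
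if they meet at a vertex whose third edge $E$ is unlabeled. Take the eligible
pair for which $i$ is largest.
\item \textbf{Record the result.} The label $j$ \emph{wins} against $i$.
\item \textbf{Advance a label.} If $E$ touches an edge whose label is greater
than $i$ and different from $j$, then $E$ receives the label $i$ (the
\defn{laziness rule}). If not, $E$ receives the label $j$.
\end{enumerate}
We write $\Tour(\bk)$ for the set of $T\in\cT_n$ in which $j$ wins exactly $k_j$
rounds, for $j=1,\ldots,n$.
\end{definition}

The result we reprove is the following.

\begin{thm}[{\cite[Theorem 1.5]{GGL}}]\label{thm:main}
For all nonnegative integers $\bk=(k_1,\ldots,k_n)$ with sum $n$,
\[\deg_{\bk}(\emb_n)=|\Tour(\bk)|.\]
\end{thm}

As in \cite{GGL}, summing over $\bk$ recovers the total degree, first found in
\cite{CGM}.

\begin{corollary}\label{cor:total}
The multidegrees of $\emb_n$ add up to $(2n-1)!!$.
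\end{corollary}

Several of our ingredients come from earlier work. The geometric one, Lemma
\ref{lem:power}, is the iterated genus $0$ form of a formula of Arbarello and
Cornalba for kappa classes \cite[(1.7), (1.10)]{AC}. Our way of drawing trees is
the usual one for \emph{normalized} binary trees. The lengths of their rightward
paths make up the \emph{comb type} of Gonz\'alez D'Le\'on \cite{GD1}, who also
related the associated symmetric functions to Weil--Petersson volumes
\cite{GD2}. Finally, \cite[Lemma 5.2]{GGL} follows the smallest label of a branch
through the tournament, which anticipates part of Lemma \ref{lem:match}, and the
last remark of \cite[Section 3]{GGL} counts $\cT_n$ by inserting the leaf $n$,
without tracking wins. What we add is the identification of every winner as a
rightmost leaf, and the observation that leaf insertion then agrees term by term
with the formula for kappa classes.

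In Section \ref{sec:background} we recall the geometry and derive the recursion
for the multidegrees. In Section \ref{sec:proof} we derive it for tournaments
and deduce Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Forgetting maps and the embedding $\emb_n$}

We abbreviate $M_n=\Mbar_{0,\{a,b,0,\ldots,n\}}$. This is a smooth projective
variety of dimension $n$, with $M_0$ a point and $M_1\cong\PP^1$. The
\defn{psi class} $\psi_i$ is the first Chern class of the cotangent line at the
marked point $i$. On $M_1$ it is the class of a point.

We need two standard facts. First, the map forgetting a marked point is the
universal curve \cite{Kn}. In particular it is flat and proper, and the divisor
$\delta_{i,n}$, on which $i$ and $n$ lie on a component with just one other
special point, is the image of the $i$-th section of the map
$\pi_n:M_n\to M_{n-1}$ forgetting $n$. Second, if $g$ forgets the point
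$i\neq n$, then
\begin{equation}\label{eq:standard}
\psi_n=g^*\psi_n+\delta_{i,n}
\qquad\text{and}\qquad
\psi_n\cdot\delta_{i,n}=0.
\end{equation}
The first relation is \cite[Lemma 3.1]{AC2}. The second holds because a
component with three special points has no moduli, so that the cotangent line at
$n$ is trivial along $\delta_{i,n}$.

For $0\le j\le n$, the \defn{omega class} $\omega_j$ on $M_n$ is the pullback of
$\psi_j$ from $M_j$. Thus $\omega_n=\psi_n$, and $\omega_j=\pi_n^*\omega_j$ for
$j<n$. We have $\omega_0=0$, and we set $\omega_0^0=1$. By definition, the $j$-th
component of $\emb_n$ is the forgetting map $M_n\to M_j$ followed by the Kapranov
morphism $|\psi_j|:M_j\to\PP^j$. Hence $\emb_n^*H_j=\omega_j$ for $j\geq 1$.

\subsection{Power sums and a recursion for the multidegrees}

Integrating out the last point turns a power of $\psi_n$ into a power sum of
omega classes.

\begin{lemma}[Power Sum Lemma]\label{lem:power}
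For $n\ge1$ and $m\ge0$, we have
\[
(\pi_n)_*\big(\psi_n^{m+1}\big)=\omega_0^m+\omega_1^m+\cdots+\omega_{n-1}^m.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, both sides are $1$ if $m=0$ and $0$
otherwise. For $n\ge2$, consider the square of forgetting maps
\[
\begin{tikzcd}
M_n \arrow[r,"g"] \arrow[d,"\pi_n"'] & M' \arrow[d,"\pi'"]\\
M_{n-1} \arrow[r,"\pi_{n-1}"] & M_{n-2}
\end{tikzcd}
\qquad\text{where } M'=\Mbar_{0,\{a,b,0,\ldots,n-2,\,n\}}.
\]
Put $\eta=g^*\psi_n$ and $\delta=\delta_{n-1,n}$. By \eqref{eq:standard},
\[
\psi_n^{m+1}=\psi_n(\eta+\delta)^m=\psi_n\,\eta^m=\eta^{m+1}+\delta\,\eta^m.
\]
We push forward the two terms. Let $s$ be the section of $\pi_n$ with image
$\delta$. The map $g\circ s$ merely renames $n-1$ as $n$, so
$s^*\eta=\omega_{n-1}$ and $(\pi_n)_*(\delta\,\eta^m)=\omega_{n-1}^m$.

The fiber product $M_{n-1}\times_{M_{n-2}}M'$ is integral, being flat over
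$M_{n-2}$ with generic fiber $\PP^1\times\PP^1$. The map to it from $M_n$ is
birational, since it is an isomorphism over the locus of distinct points on a
smooth curve. The projection formula and flat base change
\cite[Propositions 2.5 and 1.7]{Fu} therefore give
\[
(\pi_n)_*\big(\eta^{m+1}\big)=\pi_{n-1}^*\,\pi'_*\big(\psi_n^{m+1}\big),
\]
and this equals $\omega_0^m+\cdots+\omega_{n-2}^m$ by induction.
\end{proof}

To treat all of these terms alike, we allow an exponent $k_0$ from now on. A
\defn{composition of $n$} will mean a tuple $\bk=(k_0;k_1,\ldots,k_n)$ of
nonnegative integers with sum $n$, and we put
\[
d(\bk)=\int_{M_n}\omega_0^{k_0}\omega_1^{k_1}\cdots\omega_n^{k_n}.
\]
The multidegrees are the values of $d$ with $k_0=0$.

\begin{definition}
Let $\bk$ be a composition of $n$ with $k_n\ge1$, and let $0\le j<n$. We define
$\bk^{(j)}$ to be the composition of $n-1$ obtained by deleting the entry $k_n$
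and replacing $k_j$ with $k_j+k_n-1$.
\end{definition}

\begin{prop}\label{prop:geom}
Let $\bk$ be a composition of $n\ge1$. If $k_n=0$, then $d(\bk)=0$. Otherwise,
\[
d(\bk)=\sum_{j=0}^{n-1}d\big(\bk^{(j)}\big).
\]
\end{prop}

\begin{proof}
If $k_n=0$, the integrand is pulled back from a class of codimension $n$ on the
$(n-1)$-dimensional variety $M_{n-1}$, so it vanishes. Otherwise, the projection
formula and Lemma \ref{lem:power} give
\[
d(\bk)=\int_{M_{n-1}}\omega_0^{k_0}\cdots\omega_{n-1}^{k_{n-1}}
\big(\omega_0^{k_n-1}+\cdots+\omega_{n-1}^{k_n-1}\big).\qedhere
\]
\end{proof}

\begin{example}
The multidegree $\deg_{(1,0,1,2)}(\emb_4)$ equals
\[
d(1;1,0,1)+d(0;2,0,1)+d(0;1,1,1)+d(0;1,0,2)=0+0+6+2=8.
\]
\end{example}

\section{Tournaments and the proof of Theorem \ref{thm:main}}\label{sec:proof}

Our aim in this section is the main theorem, which we recall.

\begin{MainThm}
For all nonnegative integers $\bk=(k_1,\ldots,k_n)$ with sum $n$, we have
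$\deg_{\bk}(\emb_n)=|\Tour(\bk)|$.
\end{MainThm}

We first fix a drawing of each $T\in\cT_n$. Hang $T$ from the common neighbor $o$
of $a$ and $b$. The vertices other than $a,b,o$ form a rooted binary tree, and
from now on \emph{vertex} means one of these. They consist of the leaves
$0,\ldots,n$ and $n$ \defn{forks}, each with two children. Let $e_v$ be the edge
going up from the vertex $v$. Every edge of $T$ has this form, apart from the
leaf edges of $a$ and $b$.

\begin{definition}
Let $\ell(v)$ be the smallest leaf at or below $v$. At each fork, the
\defn{left child} is the child with the smaller value of $\ell$, and the other is
the \defn{right child}. The \defn{rightmost leaf} $r(v)$ is the leaf reached from
$v$ by always descending to the right.
\end{definition}

Thus a fork $v$ inherits $\ell(v)$ from its left child and $r(v)$ from its right
child, and $\ell(v)<r(v)$. For a leaf, $\ell(v)=r(v)=v$.

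\begin{figure}[ht]
\centering
\begin{tikzpicture}[fork/.style={circle,draw,inner sep=1.5pt,font=\small\bfseries}]
\begin{scope}
\coordinate (o) at (0,0.7);
\node (a) at (-0.6,1.2) {$a$};
\node (b) at (0.6,1.2) {$b$};
\node[fork,label=right:{$u_2$}] (R) at (0,0) {3};
\node[fork] (L) at (-1.2,-0.8) {1};
\node[fork,label=right:{$u_1$}] (U) at (1.2,-0.8) {3};
\node (x0) at (-1.8,-1.7) {$0$};
\node (x1) at (-0.6,-1.7) {$1$};
\node (x2) at (0.6,-1.7) {$2$};
\node (x3) at (1.8,-1.7) {$3$};
\draw (a)--(o)--(b) (o)--(R) (R)--(L) (L)--(x0) (L)--(x1) (U)--(x2);
\draw[very thick] (R)--(U) (U)--(x3);
\end{scope}
\begin{scope}[xshift=7cm]
\coordinate (o) at (0,0.7);
\node (a) at (-0.6,1.2) {$a$};
\node (b) at (0.6,1.2) {$b$};
\node[fork,label=right:{$u_2$}] (R) at (0,0) {4};
\node[fork] (L) at (-1.2,-0.8) {1};
\node[fork,label=right:{$w$}] (W) at (1.2,-0.8) {4};
\node[fork,label=right:{$u_1$}] (U) at (0.6,-1.7) {3};
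\node (x0) at (-1.8,-1.7) {$0$};
\node (x1) at (-0.6,-1.7) {$1$};
\node (x2) at (0,-2.6) {$2$};
\node (x3) at (1.2,-2.6) {$3$};
\node (x4) at (2,-1.7) {$4$};
\draw (a)--(o)--(b) (o)--(R) (R)--(L) (L)--(x0) (L)--(x1) (W)--(U) (U)--(x2);
\draw[very thick] (R)--(W) (W)--(x4) (U)--(x3);
\end{scope}
\end{tikzpicture}
\caption{Trees in $\Tour(1,0,2)$ and $\Tour(1,0,1,2)$, with $r(v)$ written inside
each fork $v$. The second is obtained from the first by inserting the leaf $4$
above $u_1$, which cuts the bold path in two.}
\label{fig:insert}
\end{figure}

\begin{example}
In the tree at right in Figure \ref{fig:insert}, the matches are $(2,3)$,
$(2,4)$, $(0,1)$, and $(0,4)$, in that order. Each is the pair $(\ell(v),r(v))$ of
the fork $v$ where it is played. The laziness rule applies in the first and third
rounds, which are the two played at left children.
\end{example}

\subsection{The winners of a tournament}

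The pattern in the example holds for every tree.

\begin{lemma}[Match Lemma]\label{lem:match}
The tournament of $T\in\cT_n$ consists of one round at each fork $v$, played
between the two edges below $v$. In this round $r(v)$ wins against $\ell(v)$. The
edge $e_v$ receives the label $\ell(v)$ if $v$ is a left child, and $r(v)$
otherwise.
\end{lemma}

\begin{proof}
Call a vertex $v$ \emph{done} once $e_v$ is labeled. At the start, exactly the
leaves are done, and their labels obey the stated rule. Suppose that all rounds
so far have been as described, so that the children of a done fork are done, and
suppose that some fork is not yet done.

Call a fork \emph{ready} if it is not done but both of its children are. Apart
from $(a,b)$, the eligible pairs are the pairs of edges below the ready forks
$v$, and by hypothesis their labels are $\ell(v)<r(v)$. Every fork $x$ that is
not done has a ready fork $x'$ at or below it, and $\ell(x')\ge\ell(x)>a$. So the
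next round is played at a ready fork $v$, its winner is $r(v)$, and
\begin{equation}\label{eq:done}
\text{every vertex $x$ with $\ell(x)>\ell(v)$ is already done.}
\end{equation}

Only the other two edges at the upper end of $e_v$ can trigger the laziness rule.
If $v$ is the root, these are labeled $a$ and $b$, so $r(v)$ advances. Otherwise
the parent of $v$ is not done, so only $e_x$ matters, where $x$ is the sibling of
$v$. If $v$ is the right child, then $e_x$ is unlabeled or has the label
$\ell(x)<\ell(v)$, so $r(v)$ advances. If $v$ is the left child, then $x$ is done
by \eqref{eq:done}. The label of $e_x$ is a leaf at or below $x$, so it exceeds
$\ell(v)$ and differs from $r(v)$. Hence $\ell(v)$ advances.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For a composition $\bk=(k_0;k_1,\ldots,k_n)$, let $\Tour(\bk)$ be the set of trees
in $\cT_n$ in which $j$ wins $k_j$ rounds for all $0\le j\le n$. By Lemma
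\ref{lem:match}, these sets partition $\cT_n$. The label $0$ never wins, so for
$k_0=0$ they are the sets of Definition \ref{def:lazy}.

\begin{prop}\label{prop:comb}
Let $\bk$ be a composition of $n\ge1$. If $k_n=0$, then $\Tour(\bk)$ is empty.
Otherwise,
\[
|\Tour(\bk)|=\sum_{j=0}^{n-1}\big|\Tour\big(\bk^{(j)}\big)\big|.
\]
\end{prop}

\begin{proof}
Each $T\in\cT_n$ arises from a unique tree $T'\in\cT_{n-1}$ and vertex $u$ of $T'$
by subdividing $e_u$ with a new fork $w$ and attaching the leaf $n$ to $w$. Say
$T'\in\Tour(\bk')$. The vertices of $T'$ with rightmost leaf $j$ form an upward
path
\[
j=u_0,\ u_1,\ \ldots,\ u_{k'_j},
\]
each the right child of the next; there are $k'_j$ forks on it by Lemma
\ref{lem:match}. Choosing $u$ thus amounts to choosing $j\in\{0,\ldots,n-1\}$ and
$t\in\{0,\ldots,k'_j\}$, and setting $u=u_t$.

Since $n$ is the largest label, it is the right child of $w$, we have
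$\ell(w)=\ell(u)$, and no old value of $\ell$ changes. So $w$ takes the place of
$u$ and the drawing is otherwise unchanged, as in Figure \ref{fig:insert}. The
forks of $T$ with rightmost leaf $n$ are therefore $w,u_{t+1},\ldots,u_{k'_j}$,
and all other forks keep their rightmost leaves. By Lemma \ref{lem:match}, in the
tournament of $T$,
\[
j \text{ wins } t \text{ times},\qquad
n \text{ wins } k'_j-t+1 \text{ times},\qquad
\text{each other } i \text{ wins } k'_i \text{ times}.
\]
In particular $n$ wins at least once. If $k_n\ge1$, we see that $T\in\Tour(\bk)$
exactly when $t=k_j$ and $\bk'=\bk^{(j)}$, and the requirement $t\le k'_j$ is then
automatic. So the trees in $\Tour(\bk)$ correspond bijectively to the pairs
$(j,T')$ with $T'\in\Tour(\bk^{(j)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=0$, both $d(\bk)$ and $|\Tour(\bk)|$ equal $1$. Propositions
\ref{prop:geom} and \ref{prop:comb} then show by induction that they agree for
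every composition. The theorem is the case $k_0=0$.
\end{proof}

We end with the total degree.

\begin{TotalCor}
The multidegrees of $\emb_n$ add up to $(2n-1)!!$.
\end{TotalCor}

\begin{proof}
By Theorem \ref{thm:main}, the sum is $|\cT_n|$. In the proof of Proposition
\ref{prop:comb} there are $2n-1$ choices of $u$ for each $T'$, so
$|\cT_n|=(2n-1)\,|\cT_{n-1}|$, and $|\cT_0|=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
Enrico Arbarello and Maurizio Cornalba.
\newblock Combinatorial and algebro-geometric cohomology classes on the moduli
spaces of curves.
\newblock {\em J. Algebraic Geom.}, 5:705--749, 1996. arXiv:alg-geom/9406008.

\bibitem{AC2}
Enrico Arbarello and Maurizio Cornalba.
\newblock Calculating cohomology groups of moduli spaces of curves via algebraic
geometry.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 88:97--127, 1998.

\bibitem{BELL}
Joshua Brakensiek, Christopher Eur, Matt Larson, and Shiyue Li.
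\newblock Kapranov degrees.
\newblock {\em Int. Math. Res. Not. IMRN}, 2025(20):rnaf306, 2025.

\bibitem{CGM}
Renzo Cavalieri, Maria Gillespie, and Leonid Monin.
\newblock Projective embeddings of $\Mbar_{0,n}$ and parking functions.
\newblock {\em J. Combin. Theory Ser. A}, 182:105471, 2021. arXiv:1912.12343.

\bibitem{Fu}
William Fulton.
\newblock {\em Intersection Theory}.
\newblock Springer, second edition, 1998.

\bibitem{GGL}
Maria Gillespie, Sean T. Griffin, and Jake Levinson.
\newblock Lazy tournaments and multidegrees of a projective embedding of
$\Mbar_{0,n}$.
\newblock {\em Combinatorial Theory}, 3(1), 2023. Numbering follows the 2021
preprint, arXiv:2108.00050.

\bibitem{GGL2}
Maria Gillespie, Sean T. Griffin, and Jake Levinson.
\newblock Degenerations and multiplicity-free formulas for products of $\psi$ and
$\omega$ classes on $\Mbar_{0,n}$.
\newblock 2022. arXiv:2201.07416.

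\bibitem{GD1}
Rafael S. Gonz\'alez D'Le\'on.
\newblock On the free Lie algebra with multiple brackets.
\newblock 2014. arXiv:1408.5415.

\bibitem{GD2}
Rafael S. Gonz\'alez D'Le\'on.
\newblock A family of symmetric functions associated with Stirling permutations.
\newblock 2015. arXiv:1506.01628.

\bibitem{Ka}
Mikhail M. Kapranov.
\newblock Veronese curves and Grothendieck--Knudsen moduli space $\Mbar_{0,n}$.
\newblock {\em J. Algebraic Geom.}, 2(2):239--262, 1993.

\bibitem{KeT}
Sean Keel and Jenia Tevelev.
\newblock Equations for $\Mbar_{0,n}$.
\newblock {\em Int. J. Math.}, 20(9):1159--1184, 2009.

\bibitem{Kn}
Finn F. Knudsen.
\newblock The projectivity of the moduli space of stable curves, II: The stacks
$M_{g,n}$.
\newblock {\em Math. Scand.}, 52:161--199, 1983.

\bibitem{RB}
Andrew Reimer-Berg.
\newblock Insertion algorithms and pattern avoidance on trees arising in the
Kapranov embedding of $\Mbar_{0,n+3}$.
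\newblock 2025. arXiv:2504.17098.

\end{thebibliography}

\end{document}
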